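# Integrating out one coordinate: a short proof of the Dilworth–Koldobsky theorem on Lorentz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Koldobsky proved that the Lorentz space $\ell^n_{w,q}$ embeds isometrically in $L_q$ exactly when its weights are constant (for $q>1$) or form an arithmetic progression (for $q\le1$). The first case is a simple smoothness argument. Their proof of the second uses Fourier transforms of distributions. We show that the second case is a smoothness argument too: integrating out one coordinate replaces $q$ by $q+1$ and the weights by their successive differences, which must therefore be constant.

## 1. Introduction

For $x\in\mathbb R^n$, let $x_1^*\ge\dots\ge x_n^*$ be the numbers $|x_1|,\dots,|x_n|$ in non-increasing order. For any $a\in\mathbb R^n$ and $q>0$, put
$$N_{a,q}(x)=\sum_{k=1}^n a_k\,(x_k^*)^q .$$
If $a_1\ge\dots\ge a_n\ge0$ and $a_1>0$, then $N_{a,q}^{1/q}$ is the (quasi-)norm of the Lorentz space $\ell^n_{w,q}$ with weights $w=(a_1,\dots,a_n)$. We write $L_q=L_q(0,1)$.

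**Theorem 1** (Dilworth–Koldobsky [3, Theorem 1]). *Let $n\ge2$.*

*(a) For $0<q\le1$, the space $\ell^n_{w,q}$ is isometric to a subspace of $L_q$ if and only if $a_1-a_2=a_2-a_3=\dots=a_{n-1}-a_n$.*

*(b) For $q>1$, it is isometric to a subspace of $L_q$ if and only if $a_1=\dots=a_n$.*

### Previous work

The difficult part is necessity in (a). The proof in [3], the only complete one I know of, has four ingredients:

1. an inclusion–exclusion expansion of order statistics in terms of maxima;
2. an induction, with binomial identities, that isolates $\max(|x_1|,|x_2|,|x_3|)^q$;
3. a computation of the distributional Fourier transform of this function by means of the Radon transform;
4. Koldobsky's Fourier criterion for embedding in $L_q$ [5].

For $q=1$, the same paper sketches a second proof using the characterization of zonotopes by their two-dimensional faces.

The case $a=(1,0,0)$ is Schoenberg's problem [8] for $\ell_\infty^3$, solved by Misiewicz [7]. Doust, Sánchez and Weston [4] gave a direct proof of that case by evaluating distance integrals over four long parallel segments. Other non-embedding criteria arising from Schoenberg's problem are due to Zastavnyi [9] and to Koldobsky and Lonke [6].

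### What is new

The new step is Lemma 2:
$$N_{a,q}\ \text{is of negative type}\quad\Longrightarrow\quad N_{b,\,q+1}\ \text{is of negative type},\qquad b_k=a_k-a_{k+1}.$$
Together with a four-point inequality, it replaces all four ingredients above. It treats every $n$ and every $q\le1$ at once, and the only integral it evaluates is $\int_0^r t^q\,dt$. It also explains why arithmetic progressions appear.

Averaging along long parallel segments appears in [4] for $\ell_\infty^3$. Here it is used to turn one Lorentz functional into another. The smoothness argument for (b) and the identity (6) below are from [3]. The use of negative type goes back to Schoenberg [8], and the use of stable variables goes back to Lévy (see [2]).

Section 2 contains the entire proof of Theorem 1 and relies on none of the cited results. Section 3 recovers the remaining embedding and positive-definiteness results of [3]. It also shows that the necessity of an arithmetic progression persists when $t^q$ is replaced by any non-constant continuous function.

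## 2. Proof of Theorem 1

### Negative type

A continuous even function $\psi:\mathbb R^n\to\mathbb R$ with $\psi(0)=0$ is of *negative type* if
$$\sum_{i,j}c_ic_j\,\psi(z_i-z_j)\le0 \tag{1}$$
for all finite families of points $z_i\in\mathbb R^n$ and real numbers $c_i$ with $\sum c_i=0$.

For $0<q<2$, the function $|u|^q$ is of negative type on $\mathbb R$. Indeed, scaling gives $|u|^q=C_q\int_0^\infty(1-\cos su)\,s^{-1-q}\,ds$ with $C_q>0$, and when $\sum c_i=0$,
$$\sum_{i,j}c_ic_j\bigl(1-\cos s(u_i-u_j)\bigr)=-\Bigl(\sum_i c_i\cos su_i\Bigr)^2-\Bigl(\sum_i c_i\sin su_i\Bigr)^2 .$$
Applying this pointwise and integrating, we see that **$x\mapsto\|Tx\|_q^q$ is of negative type for every linear $T:\mathbb R^n\to L_q$, $0<q<2$.**

Taking the points $0,h,x,x+h$ in (1), with coefficients $1,-1,\pm1,\mp1$, gives the four-point inequality
$$|\psi(x+h)+\psi(x-h)-2\psi(x)|\le2\psi(h). \tag{2}$$

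### Exponents above one force equal weights

**Lemma 1.** *Let $p>1$, $a\in\mathbb R^n$ and $N=N_{a,p}$. Suppose that $N$ is of negative type, or that $N(x)=\|Tx\|_p^p$ for a linear map $T:\mathbb R^n\to L_p$. Then $a_1=\dots=a_n$.*

*Proof.* Fix $k<n$ and let $x=(2,\dots,2,1,1,0,\dots,0)$, with the two $1$'s in positions $k$ and $k+1$. For $0<t<1$,
$$D(t):=N(x+te_k)+N(x-te_k)-2N(x)=a_k\bigl((1+t)^p-1\bigr)+a_{k+1}\bigl((1-t)^p-1\bigr).$$
Thus $D(t)/t\to p(a_k-a_{k+1})$ as $t\downarrow0$, and it suffices to show that $D(t)=o(t)$.

In the first case, (2) gives $|D(t)|\le2a_1t^p$. In the second case, $t\mapsto\int|Tx+t\,Te_k|^p$ is differentiable at $0$, by dominated convergence with majorant $p(|Tx|+|Te_k|)^p$. So $D(t)=o(t)$ in both cases. ∎

### Integrating out one coordinate

**Lemma 2.** *Let $q>0$, $n\ge2$ and $a\in\mathbb R^n$, and put $b_k=a_k-a_{k+1}$ for $1\le k<n$. If $N_{a,q}$ is of negative type on $\mathbb R^n$, then $N_{b,q+1}$ is of negative type on $\mathbb R^{n-1}$.*

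*Proof.* Write $u_+=\max(u,0)$. For $t\in\mathbb R$ and $y\in\mathbb R^{n-1}$,
$$N_{a,q}(t,y)=a_1|t|^q+\sum_{k=1}^{n-1}a_{k+1}(y_k^*)^q+\sum_{k=1}^{n-1}b_k\bigl((y_k^*)^q-|t|^q\bigr)_+ . \tag{3}$$
To check this, insert $|t|$ into the sorted list $y_1^*,\dots,y_{n-1}^*$, say in position $m$. On both sides, $(y_k^*)^q$ has coefficient $a_k$ for $k<m$ and $a_{k+1}$ for $k\ge m$, while $|t|^q$ has coefficient $a_m=a_1-\sum_{k<m}b_k$.

Fix points $z_i\in\mathbb R^{n-1}$ and real numbers $c_i$ with $\sum c_i=0$, and set
$$G(t)=\sum_{i,j}c_ic_j\,N_{a,q}(t,z_i-z_j).$$
The first term of (3) contributes $0$ to $G$. The second contributes a constant $C$. The third contributes a continuous, compactly supported function $H(t)$. Since $\int_{\mathbb R}(r^q-|t|^q)_+\,dt=\frac{2q}{q+1}r^{q+1}$ for $r\ge0$,
$$\int_{\mathbb R}H=\frac{2q}{q+1}\sum_{i,j}c_ic_j\,N_{b,q+1}(z_i-z_j). \tag{4}$$
So we must show that $\int H\le0$.

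For any finite families of real numbers $t_l,\lambda_l$, apply (1) to the points $(t_l,z_i)$ with the coefficients $\lambda_lc_i$, whose sum is zero. This gives
$$\sum_{l,l'}\lambda_l\lambda_{l'}\,G(t_l-t_{l'})\le0. \tag{5}$$
Choose a continuous, compactly supported $\varphi:\mathbb R\to\mathbb R$ with $\int\varphi=0$ and $\int\varphi^2=1$. Applying (5) to Riemann sums, we get for every $\varepsilon>0$
$$0\ \ge\ \varepsilon\iint G(s-t)\,\varphi(\varepsilon s)\,\varphi(\varepsilon t)\,ds\,dt=\iint H(u)\,\varphi(v+\varepsilon u)\,\varphi(v)\,du\,dv .$$
Here $u=s-t$ and $v=\varepsilon t$, and the constant $C$ drops out because $\int\varphi=0$. As $\varepsilon\to0$, the right side tends to $\int H$ by dominated convergence. ∎

### Necessity

Suppose that $\ell^n_{w,q}$ is isometric to a subspace of $L_q$. If $q>1$, Lemma 1 gives $a_1=\dots=a_n$. If $q\le1$, then $N_{a,q}$ is of negative type, and by Lemma 2 so is $N_{b,q+1}$. Since $q+1>1$, Lemma 1 gives $b_1=\dots=b_{n-1}$.

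### Sufficiency

In (b) the norm is a multiple of the $\ell_q^n$ norm, so there is nothing to prove. In (a), write $a_k=a_n+(n-k)d$ with $d\ge0$. In a sorted list, the $k$th entry is the earlier member of exactly $n-k$ pairs. Hence
$$N_{a,q}(x)=a_n\sum_i|x_i|^q+d\sum_{i<j}\max(|x_i|,|x_j|)^q. \tag{6}$$
There are random variables $U,V\in L_q$ such that
$$\|sU+tV\|_q=\tfrac12\bigl(|s+t|+|s-t|\bigr)=\max(|s|,|t|)\qquad(s,t\in\mathbb R). \tag{7}$$
For $q=1$, take independent symmetric random signs. For $q<1$, take independent standard Cauchy variables $X,Y$. They lie in $L_q$, and $\alpha X+\beta Y$ has the same distribution as $(|\alpha|+|\beta|)X$. So $U=(X+Y)/(2\|X\|_q)$ and $V=(X-Y)/(2\|X\|_q)$ satisfy (7).

By (6) and (7), the map
$$x\longmapsto\Bigl(\bigl(a_n^{1/q}x_i\mathbf 1\bigr)_i,\ \bigl(d^{1/q}(x_iU+x_jV)\bigr)_{i<j}\Bigr)$$
is a linear isometry of $\ell^n_{w,q}$ into a finite $\ell_q$-sum of copies of $L_q$. Such a sum is isometric to $L_q$. This proves Theorem 1. ∎

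## 3. Consequences and an extension

### Infinite-dimensional spaces

Let $w$ be a positive non-increasing weight, either a sequence or a function on $I=(0,1)$ or $I=(0,\infty)$ that is integrable near $0$. The spaces $\ell_{w,q}$ and $L_{w,q}(I)$ are defined by $\|x\|^q=\sum_k w_k(x_k^*)^q$ and $\|f\|^q=\int_I(f^*)^q\,w$, where the star denotes non-increasing rearrangement.

**Corollary 1** ([3, Theorem 2 and Corollaries 2, 3]). *The space $L_{w,q}(0,1)$ is isometric to a subspace of $L_q$ if and only if $w$ is constant, or $q\le1$ and $w$ is affine. Each of $\ell_{w,q}$ and $L_{w,q}(0,\infty)$ is isometric to a subspace of $L_q$ if and only if $w$ is constant.*

*Proof.* Constant weights clearly suffice. For $\ell_{w,q}$, Theorem 1 shows that an embedding forces $w$ to be an infinite arithmetic progression. Being positive and non-increasing, it is constant.

Suppose that $L_{w,q}(I)$ embeds. Let $W(t)=\int_0^tw$ and let $(0,R)\subseteq I$. The step functions on $2m$ equal subintervals of $(0,R)$ form a Lorentz space whose weights are the increments of $W$. By Theorem 1, $W$ agrees at the points $kR/(2m)$, $0\le k\le 2m$, with a polynomial of degree at most $2$, and of degree at most $1$ if $q>1$.

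This polynomial is determined by its values at $0,R/2,R$, so it does not depend on $m$. By continuity it equals $W$ on $[0,R]$. Hence the monotone function $w$ is affine on $I$, and constant if $q>1$. On $(0,\infty)$, a positive non-increasing affine function is constant.

Conversely, let $q\le1$ and $w(t)=\alpha+2\beta(1-t)$ on $(0,1)$, with $\alpha,\beta\ge0$. Then
$$\int_0^1(f^*)^q\,w=\alpha\int_0^1|f|^q+\beta\int_0^1\!\!\int_0^1\max(|f(s)|,|f(t)|)^q\,ds\,dt,$$
as one sees by replacing $|f|$ with $f^*$ on the right. By (7),
$$f\longmapsto\Bigl(\alpha^{1/q}f,\ \beta^{1/q}\bigl(f(s)U(\omega)+f(t)V(\omega)\bigr)\Bigr)$$
is a linear isometry into $L_q\oplus_qL_q((0,1)^3)$, which is isometric to $L_q$. ∎

This explicit map replaces the ultrapower argument in [3].

### Positive definite functions

Here we use Schoenberg's theorem that $e^{-\psi}$ is positive definite whenever $\psi$ is of negative type ([8]; see [1, Chapter 3, Theorem 2.2]).

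**Corollary 2** ([3, Proposition 3]). *Let $n\ge2$, $0<q\le2$ and $a_1,\dots,a_n\ge0$, in any order. Then $\exp(-N_{a,q})$ is positive definite if and only if either $q\le1$ and $a$ is a non-increasing arithmetic progression, or $q>1$ and $a$ is constant.*

*Proof.* Write $N=N_{a,q}$. If $e^{-N}$ is positive definite, then by homogeneity so is $e^{-sN}$ for every $s>0$. Hence $N=\lim_{s\downarrow0}(1-e^{-sN})/s$ is of negative type. For $q>1$, apply Lemma 1. For $q\le1$, Lemmas 2 and 1 show that the $b_k$ are equal, and $b_1=N_{b,q+1}(e_1)\ge0$ by (2).

Conversely, in the listed cases $N$ is of negative type. For $q<2$ this follows from Section 2. For $q=2$ it follows from the identity $\sum_{i,j} c_ic_j(u_i-u_j)^2=-2(\sum_i c_iu_i)^2$, valid when $\sum c_i=0$. Now apply Schoenberg's theorem. ∎

### Homogeneity is not needed

**Theorem 2.** *Let $f:[0,\infty)\to\mathbb R$ be continuous and non-constant, with $f(0)=0$. Let $a\in\mathbb R^n$, $n\ge3$. If $\sum_ka_kf(x_k^*)$ is of negative type on $\mathbb R^n$, then $a_1,\dots,a_n$ is an arithmetic progression.*

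*Proof.* Identity (3) holds with $f$ in place of the $q$th power if its last sum is read as
$$\sum_kb_k\bigl(f(y_k^*)-f(|t|)\bigr)\mathbf 1_{\{|t|<y_k^*\}}.$$
This is again continuous and compactly supported in $t$. The proof of Lemma 2 therefore shows that
$$M(y)=\sum_{k=1}^{n-1}b_kF(y_k^*),\qquad\text{where}\quad F(r)=\int_0^r\bigl(f(r)-f(t)\bigr)\,dt,$$
is of negative type. Continuity of $f$ gives $F(r)=o(r)$ as $r\downarrow0$.

Suppose that $b_k\ne b_{k+1}$. For $0<\varepsilon\le r$, apply (2) to $M$ at the point $r\,(2,\dots,2,1,1,0,\dots,0)$, with the $1$'s in positions $k$ and $k+1$. Do this once with $h=\varepsilon(e_k-e_{k+1})$ and once with $h=\varepsilon(e_k+e_{k+1})$. Subtracting the two second differences gives
$$|b_k-b_{k+1}|\,\bigl|F(r+\varepsilon)-F(r-\varepsilon)\bigr|\le4(b_1+b_2)F(\varepsilon).$$
Fix $R>0$, take $\varepsilon=R/(2m)$, and sum over $r=\varepsilon,3\varepsilon,\dots,(2m-1)\varepsilon$:
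$$|b_k-b_{k+1}|\,|F(R)|\le4m\,(b_1+b_2)\,F\bigl(R/(2m)\bigr)\longrightarrow0\qquad(m\to\infty).$$
Thus $F\equiv0$, which means that $f(r)=r^{-1}\int_0^rf$ for all $r>0$. The right side has derivative $F(r)/r^2=0$. So $f$ is constant, a contradiction. ∎

Taking $a=(1,0,0)$ and $f=g(0)-g$ recovers Misiewicz's theorem [7]: if $g:[0,\infty)\to\mathbb R$ is continuous and $g(\|x\|_\infty)$ is positive definite on $\mathbb R^3$, then $g$ is constant.
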